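# Scaling limits of the GREM-like trap model with arbitrary volumes and exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes, Gava and Gayrard proved that the GREM-like trap model converges to a $K$-process on a tree when its tail exponents are strictly increasing and its volumes are fine tuned. We remove both assumptions. For arbitrary exponents, diverging volumes and time scale, we give a deterministic necessary and sufficient condition for the model to have a scaling limit on the states that carry its equilibrium measure. The limit is a weighted $K$-process on a coarse-grained tree, and we decide when an ergodic limit holds in Skorohod space. With distinct exponents there is always an explicit ergodic time scale. With equal exponents there may be none; for power-law tails and polynomial volumes we determine exactly when this happens.

## 1. Introduction

Trap models replace the dynamics of a spin glass by a Markov jump process with heavy-tailed random waiting times. For the REM the underlying graph is complete [4], and on the time scale of relaxation the model converges to the $K$-process of Fontes and Mathieu [13]. Weighted versions of that process arise for asymmetric dynamics [3] and on random graphs [16]. For the GREM, Sasaki and Nemoto [21] proposed a trap model on the leaves of a tree with $k$ levels. Level $j$ has a branching number, or *volume*, $M_j$, and its traps have tail exponent $\alpha_j$.

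Fontes, Gava and Gayrard [10, Theorem 5.2] proved that this model converges to a $K$-process on a tree, under two assumptions. The first is that $\alpha_1<\dots<\alpha_k<1$. The second is *fine tuning*: $M_{j+1}$ equals the typical size of the largest of $M_j$ traps of level $j$. It excludes, for instance, the equal volumes of [21].

Later work on this model keeps the first assumption. Gayrard and Gün [15] prove aging on time scales shorter than that of relaxation, and Fontes and Peixoto [14] let the depth of the $K$-process diverge. The closest results without fine tuning concern a hopping dynamics of the Gaussian GREM with two levels. For that dynamics Fontes and Gayrard [11] found three limits, above, at and below fine tuning, and Fontes, Frómeta and Zuaznábar [9] treated the non-cascading case. Fontes and Hernández [12] study the different tree model of [4].

Here we treat every $k$, all exponents in $(0,1)$ and all diverging volumes. The exponents split the levels into blocks, and each block becomes one generation of the limiting tree. To each block and time scale we attach a deterministic probability law on $[0,\infty]$. Theorem 5.1 shows that the model has a limit on its equilibrium states if and only if these laws converge and none converges to $\delta_\infty$. It identifies the limit, and for ergodic limits it gives the exact condition for Skorohod convergence.

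For distinct exponents there is always an explicit ergodic time scale (Corollary 5.2), and the theorem of [10] is one point of the resulting family of limits. The same statement is false for equal exponents. Different equilibrium states may then be reached on different powers of the volume, so that no single scale shows relaxation to equilibrium (Corollary 5.3 and Example 5.4). On time scales that are too short, we prove that the process does not find the equilibrium states. We do not describe its aging there.

The proof represents the model as a random walk on an electrical network. The use of resistances for such limit theorems follows Athreya, Löhr and Winter [2] and Croydon, Hambly and Kumagai [7]. Our limiting trees need not be locally compact and may have edges of infinite length, so we argue directly. The blocks, and the constraints imposed inside them, are analogues of those of Bovier and Kurkova [5] for the Gaussian GREM. The tail estimates adapt arguments of Breiman [6] and of Embrechts and Goldie [8] on products of regularly varying variables.

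Section 2 defines the model, Section 3 gives the representation and Section 4 introduces the limiting processes. The results are stated and proved in Section 5.

## 2. The model

Write $\mathbb N=\{1,2,\dots\}$ and $[m]=\{1,\dots,m\}$. Fix $k\ge1$ and volumes $M_j=M_j^{(n)}\to\infty$, $j\in[k]$. Limits are taken as $n\to\infty$, and the dependence on $n$ is often omitted. Consider the tree
$$\mathbb T^{(n)}=\bigcup_{j=0}^k[M_1]\times\dots\times[M_j]$$
with root $\varnothing$. We write $|v|$ for the level of $v$, $\hat v$ for its parent, and $u\preceq v$ if $u$ is $v$ or an ancestor of $v$.

The environment consists of independent positive variables $\tau(v)$, $v\ne\varnothing$, whose tail $G_j(t)=\mathbb P(\tau(v)>t)$ depends only on $j=|v|$. Our only assumption is that
$$G_j\text{ is regularly varying with index }-\alpha_j<0\text{ for each }j,\quad\text{and }\alpha_k<1.\tag{2.1}$$
Put $w(v)=1+\tau(v)$ if $1\le|v|<k$, and $w(x)=\tau(x)$ if $x$ is a leaf. Let $\bar w(v)=\prod_{\varnothing\ne u\preceq v}w(u)$.

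**Definition 2.1.** The GREM-like trap model $Z^{(n)}$ stays at a leaf $x$ for an exponential time of mean $\tau(x)$. A pointer is then placed at $\hat x$. From a vertex $v\neq\varnothing$ the pointer climbs to $\hat v$ with probability $1/w(v)$ and halts otherwise; at the root it halts. The process jumps to a uniform leaf descending from the halting vertex. Unless stated otherwise, $Z^{(n)}(0)$ is uniform.

The equilibrium measure $\pi^{(n)}$ is proportional to $\bar w$; see Lemma 3.1.

Let $q_1<\dots<q_d=k$ be the levels $q$ such that $\alpha_q<\alpha_j$ for all $j>q$, and let $q_0=0$. For $a\in[d]$ set
$$B_a=\{q_{a-1}+1,\dots,q_a\},\qquad \beta_a=\alpha_{q_a},\qquad N_a=\prod_{j\in B_a}M_j .$$
Then $\beta_1<\dots<\beta_d<1$, and $\alpha_j\ge\beta_a$ for $j\in B_a$. We call $B_a$ a *block*. It is *tied* if $\alpha_j=\beta_a$ for some $j\in B_a\setminus\{q_a\}$.

Let $w_1,\dots,w_k$ be the values of $w$ along a fixed path. For $j\in B_a$ and $q=q_a$, put $V_j=w_j\cdots w_q$. Define, successively for $j=q,q-1,\dots,q_{a-1}+1$,
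$$b_j=\inf\{t>0:\ M_j\cdots M_q\,\mathbb P(V_j>t,\ V_i>b_i\text{ for }j<i\le q)\le1\}.$$
The weight scale and the time scale of the block are
$$g_a=b_{q_{a-1}+1},\qquad \theta_a=\frac{g_a\cdots g_d}{N_{a+1}\cdots N_d}.\tag{2.2}$$
We also need the conditional law $Q_a=\mathbb P(\,\cdot\mid V_j>b_j\text{ for all }j\in B_a)$ and the variables
$$W_a=\prod_{j\in B_a,\,j<q_a}w_j,\qquad \rho_a=\sum_{j\in B_a}\Big(\prod_{i\in B_a,\,i<j}w_i\prod_{i\in B_a,\,i>j}M_i\Big)^{-1}.\tag{2.3}$$
The term $j=q_a$ of $\rho_a$ is $1/W_a$. For a block of one level, $W_a=\rho_a=1$.

Finally, we label the vertices of levels $q_0,\dots,q_d$ by elements of $\mathbb T_d=\bigcup_{a=0}^d\mathbb N^a$. The parent of $v$ in $\mathbb T_d$ is written $v^-$, and $x|_a=(x_1,\dots,x_a)$. Given the vertex labeled $v\in\mathbb N^{a-1}$, label its descendants at level $q_a$ by $v1,v2,\dots$ in decreasing order of $\bar w$, with equal values in lexicographic order. For a label $v\in\mathbb N^a$ set
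$$\gamma^{(n)}(v)=\frac{\bar w(v)}{g_a\,\bar w(v^-)},\qquad \bar\gamma^{(n)}(v)=\frac{\bar w(v)}{g_1\cdots g_a},$$
with value $0$ on unused labels. For increasing exponents this is the labeling of [10].

## 3. A representation of the $k$-level trap model

A *finite weighted tree* is a finite rooted tree with a length $r(v)\in(0,\infty)$ on each edge $\{\hat v,v\}$ and a mass $\mu(x)>0$ on each leaf. Other vertices have mass $0$. We regard lengths as resistances and write $R$ for effective resistance, so that $R(u,v)$ is the distance from $u$ to $v$. We use standard facts on networks from [18, Chapter 2].

The *walk* on such a tree crosses an adjacent edge chosen with probability proportional to $1/r$. Each visit to a leaf $x$ lasts an exponential time of mean $\mu(x)r(x)$, and other visits take no time. Let $X(t)$ be the leaf occupied at time $t$, $T_A$ the time at which the walk first visits $A$, and $P_v$ the law of the walk from $v$.

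If $f$ is a function on the leaves, extended harmonically to the other vertices, the generator of $X$ is
$$\mathcal Lf(x)=\frac{f(\hat x)-f(x)}{\mu(x)r(x)}.$$
Hence $X$ is reversible with respect to $\mu$, and $-\langle f,\mathcal Lf\rangle_\mu=\sum_v(f(v)-f(\hat v))^2/r(v)$.

**Lemma 3.1.** *Let $\kappa,\theta>0$, and give $\mathbb T^{(n)}$ the masses and lengths*
$$\mu(x)=\kappa\bar w(x),\qquad r(v)=\frac{\tau(v)}{w(v)}\,\bar r(v),\qquad\text{where }\ \bar r(v)=\frac1{\kappa\theta\,\bar w(\hat v)\,M_{|v|+1}\cdots M_k}.$$
*Then $X$ under $P_\varnothing$ has the law of $Z^{(n)}(\theta\,\cdot)$. Moreover, $\bar r(v)$ is the resistance between $\hat v$ and the set of leaves descending from $v$.*

*Proof.* The last assertion is clear for leaves. Suppose it holds for the children $c$ of a vertex $v$ of level $j$. They have the same value of $\bar r$, so the resistance from $v$ to the leaves descending from it is
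$$\bar r(c)/M_{j+1}=\bar r(v)/w(v).\tag{3.1}$$
Adding $r(v)$ gives $\bar r(v)$, which completes the induction.

A current from $v$ to these leaves splits evenly at each vertex. Stop the walk from $v$ when it hits $\hat v$ or one of these leaves. It then stops at $\hat v$ with probability $1/w(v)$, and otherwise at a uniform leaf. This is the pointer of Definition 2.1. Finally, $\mu(x)r(x)=\tau(x)/\theta$. ∎

Fix a vertex $v$ and $\lambda>0$, and orient the edges away from $v$, writing $u\to u'$. With $1/0=\infty$ and $1/\infty=0$, define recursively
$$D^v_\lambda(u)=\lambda\mu(u)+\sum_{u':\,u\to u'}\Big(R(u,u')+\frac1{D^v_\lambda(u')}\Big)^{-1},\qquad D_\lambda(v)=D_\lambda^v(v).\tag{3.2}$$
Set
$$\psi_\lambda(v,y)=\frac1{D_\lambda(v)}\prod_{u\to u'}\frac1{1+R(u,u')D^v_\lambda(u')},\tag{3.3}$$
where the product runs over the edges of the path from $v$ to $y$.

**Lemma 3.2.** *On a finite weighted tree the following hold.*

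(a) *For every leaf $y$, $\int_0^\infty e^{-\lambda t}P_v(X(t)=y)\,dt=\mu(y)\psi_\lambda(v,y)$.*

(b) *If $v\notin A$, then $P_v(T_A\le t)\le e^{\lambda t}/\big(D_\lambda(v)R(v,A)\big)$.*

(c) *Under $P_v$, the mean time spent in $A$ before $T_u$ is at most $R(v,u)\mu(A)$.*

(d) *For every leaf $x$ and set of leaves $A$,*
$$|\partial_tP_v(X(t)\in A)|\le\mu(A)^{1/2}\big(t^{-1}\mu(x)^{-1/2}+t^{-3/2}R(v,x)^{1/2}\big).$$

*Proof.* Join each leaf $x$ to a new vertex $\partial$ by a conductance $\lambda\mu(x)$. Stepping to $\partial$ is then equivalent to killing $X$ at rate $\lambda$. By the series and parallel laws, $D_\lambda(v)$ is the conductance between $v$ and $\partial$, and $\psi_\lambda(v,\cdot)$ is the potential of the unit current from $v$ to $\partial$. The probability of being killed at $y$ is the current $\lambda\mu(y)\psi_\lambda(v,y)$. This proves (a).

Next, $E_ve^{-\lambda T_A}$ is the probability of hitting $A$ before $\partial$. With $v$ at potential $1$ and $A\cup\{\partial\}$ at potential $0$, it is the current entering $A$ divided by the total current. The former is at most $1/R(v,A)$ by the maximum principle, and the latter is at least $D_\lambda(v)$. This proves (b).

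The mean time spent at a leaf $x$ before $T_u$ is $\mu(x)$ times the potential at $x$ of the unit current from $v$ to $u$. This potential is at most $R(v,u)$, which proves (c).

For (d), the function $f(u)=\partial_tP_u(X(t)\in A)$ is the harmonic extension of $\mathcal Le^{t\mathcal L}1_A$. By the spectral theorem, $\langle f,f\rangle_\mu\le\mu(A)/t^2$ and $-\langle f,\mathcal Lf\rangle_\mu\le\mu(A)/t^3$. The first bound controls $|f(x)|$. The second controls $|f(v)-f(x)|$, by Cauchy–Schwarz along the path from $v$ to $x$. ∎

## 4. Weighted $K$-process on a tree

Give the edges $\{v^-,v\}$ of $\mathbb T_d$ lengths $r(v)\in[0,\infty]$, and give the leaves positive summable masses $\mu(x)$. Let $R(u,v)$ be the sum of the lengths between $u$ and $v$. The *cluster* $\mathcal C(v)$ is the set of leaves at finite distance from $v$. We call $v$ *admissible* if $\mathcal C(v)$ is not empty. Every leaf is admissible.

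Define $D_\lambda^v$ by (3.2). For admissible $v$, define $\psi_\lambda(v,y)$ by (3.3) if $R(v,y)<\infty$, and as $0$ otherwise. Multiplying (3.2) by $\psi_\lambda(v,u)$ gives
$$\psi_\lambda(v,u)D_\lambda^v(u)=\lambda\mu(u)\psi_\lambda(v,u)+\sum_{u':\,u\to u'}\psi_\lambda(v,u')D_\lambda^v(u').$$
Iterating from $u=v$, we get
$$\lambda\sum_y\mu(y)\psi_\lambda(v,y)=1.\tag{4.1}$$

**Definition 4.1.** Let $t\mapsto p_t(v,y)$ be the continuous function on $(0,\infty)$ with Laplace transform $\mu(y)\psi_\lambda(v,y)$. The *weighted $K$-process* $K(r,\mu)$ started at an admissible $v$ is the Markov process $(X(t))_{t>0}$ on $\mathbb N^d$ with marginals $p_t(v,\cdot)$ and transition probabilities $p_t(x,y)$.

Such a process exists and is reversible with respect to $\mu$. This follows from Theorem 5.5(a) below, applied to the trees spanned by $[n]^d$ with lengths truncated to $[1/n,n]$. The proof of that theorem uses only Section 3 and (4.1). We call $X$ *white noise* if the variables $X(t)$ are i.i.d.

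**Lemma 4.2.** *Let $v$ be admissible and $\mathcal C=\mathcal C(v)$.*

(a) *As $t\to\infty$, $p_t(v,\cdot)\to\mu(\cdot\mid\mathcal C)$ in total variation.*

(b) *For $x,y\in\mathcal C$,*
$$R(x,y)=\lim_{\lambda\to0}\big[\psi_\lambda(x,x)-\psi_\lambda(x,y)+\psi_\lambda(y,y)-\psi_\lambda(y,x)\big].$$
*The process is white noise if and only if all these distances vanish.*

*Proof.* Let $x\in\mathcal C$ and $R(x,u)<\infty$. By (3.2) and dominated convergence, as $\lambda\to0$ the ratio $D^x_\lambda(u)/\lambda$ tends to the mass of the leaves of $\mathcal C$ whose path from $x$ contains $u$. Put $\pi=\mu(\cdot\mid\mathcal C)$.

The function $p_t(x,x)$ is nonincreasing, being a limit of return probabilities of finite reversible chains. Its limit is $\lim_{\lambda\to0}\lambda\mu(x)/D_\lambda(x)=\pi(x)$. By reversibility,
$$\sum_{z\in\mathcal C}\frac{(p_t(x,z)-\pi(z))^2}{\pi(z)}=\frac{p_{2t}(x,x)}{\pi(x)}-1\to0.$$
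The Markov property at time $1$ gives (a).

By (3.3), $\psi_\lambda(x,x)-\psi_\lambda(x,y)$ tends to a sum over the edges between $x$ and $y$. Each term is the length of the edge times the $\pi$-mass on the side of $y$. Adding the symmetric expression gives $R(x,y)$. White noise corresponds to $\psi_\lambda\equiv1/(\lambda\mu(\mathcal C))$ on $\mathcal C^2$. This forces the distances to vanish, and it holds by (3.2)–(3.3) when they do. ∎

**Remark 4.3.** Let $\bar\gamma(v)=\prod_{\varnothing\ne u\preceq v}\gamma(u)$. The $K$-process of [10] with parameters $\gamma$ is the case $\mu=\bar\gamma$, $r(v)=1/\bar\gamma(v^-)$.

To see this, delete from its construction the Poisson marks with labels above $m$, together with the time they generate. During a visit to $v$, each of the $m$ remaining children is entered at rate $1$, and the visit ends at rate $1/\gamma(v)$. These rates are proportional to our conductances, and $\mu(x)r(x)=\gamma(x)$ at the leaves. What remains is therefore the walk on the tree spanned by $[m]^d$. The deleted time vanishes as $m\to\infty$, and right continuity identifies the limit.

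The case $d=1$ contains the weighted processes of [3, 16]. For $d=2$, setting the lengths of the first or of the second generation to $0$ gives, up to constants, the limits found in [11] above and below fine tuning.

## 5. Convergence

### 5.1. Scaling limits for the GREM-like trap model

Let $\theta=\theta^{(n)}>0$ be any time scale, and let $X^{(n)}(t)\in\mathbb N^d$ be the label of $Z^{(n)}(\theta t)$. Let
$$\Lambda_a^{(n)}=\text{ the law of }\theta_a\rho_a/\theta\text{ under }Q_a .$$
These laws are deterministic. By compactness, every subsequence has a further subsequence along which
$$\Lambda_a^{(n)}\to\Lambda_a\ \text{ weakly on }[0,\infty],\qquad a\in[d].\tag{5.1}$$

The limiting environment is a Ruelle cascade [20] with marks. For each $v\in\mathbb N^{a-1}$, let $\gamma(v1)>\gamma(v2)>\cdots$ be the points of a Poisson process with intensity $\beta_ay^{-\beta_a-1}dy$. Let $L(v1),L(v2),\dots$ be i.i.d. with law $\Lambda_a$. All these families are independent. Given them, let
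$$X\sim K(r,\bar\gamma),\qquad r(v)=L(v)/\bar\gamma(v^-).$$

We write $X^{(n)}\Rightarrow X$ if the environments can be coupled so that, almost surely:

- $\gamma^{(n)}\to\gamma$ pointwise, and $\bar\gamma^{(n)}\to\bar\gamma$ in $\ell^1(\mathbb T_d)$;
- the finite-dimensional laws at positive times, given the environment, converge in total variation.

This implies joint convergence in distribution of the environment and the process. Statements on Skorohod convergence refer to the $J_1$ topology and to such a coupling.

**Theorem 5.1.** *Assume (2.1) and (5.1).*

(a) *If no $\Lambda_a$ equals $\delta_\infty$, then $X^{(n)}\Rightarrow X$, with $X$ started at the root. If both processes start at a fixed $x\in\mathbb N^d$, the convergence holds for all $\Lambda_1,\dots,\Lambda_d$.*

(b) *If some $\Lambda_a$ equals $\delta_\infty$, then for all $y\in\mathbb N^d$ and $t>0$, the probability that $X^{(n)}$ visits $y$ by time $t$ tends to $0$.*

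(c) *In both cases,*
$$\lim_{t\to\infty}\lim_{n\to\infty}\mathbb E\,\big\|P_\varnothing(X^{(n)}(t)\in\cdot)-\pi^{(n)}\big\|_{TV}=1-\prod_{a=1}^d\Lambda_a([0,\infty)).$$

(d) *Suppose that $\Lambda_a(\{\infty\})=0$ for all $a$, and let $J\subset[d]$. Give each $\mathbb N^a$ its one-point compactification. Then $(X^{(n)}|_a)_{a\in J}$ converges in Skorohod space if and only if, for each $a\in J$,*
$$\Lambda_a(\{0\})=0\quad\text{and}\quad\rho_aW_a\to1\text{ in }Q_a\text{-probability}.\tag{5.2}$$

*Conversely, assume only (2.1). If $(\gamma^{(n)},(X^{(n)}(t))_{t>0})$ converges in finite-dimensional distributions, and the limiting process takes values in $\mathbb N^d$, then (5.1) holds and no $\Lambda_a$ equals $\delta_\infty$.*

Call $\theta$ an *ergodic time scale* if, along some subsequence, the limit exists, relaxes to the limit of $\pi^{(n)}$, and is not white noise. By Theorem 5.1 and Lemma 4.2, this means that along a subsequence
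$$\Lambda_a(\{\infty\})=0\ \text{ for all }a,\qquad \Lambda_a\ne\delta_0\ \text{ for some }a.\tag{5.3}$$

**Corollary 5.2.** *Suppose that no block is tied, as is the case for distinct exponents. Let $\tilde W_a$ have law $y^{\beta_a}\mathbb P(W_a\in dy)/\mathbb EW_a^{\beta_a}$. Then*
$$g_a\sim(\mathbb EW_a^{\beta_a})^{1/\beta_a}\,G_{q_a}^{-1}(1/N_a).$$
*Condition (5.1) holds if and only if $\theta_a/\theta\to\ell_a\in[0,\infty]$ for all $a$, and then $\Lambda_a$ is the law of $\ell_a/\tilde W_a$. Moreover:*

(a) *The scale $\theta$ is ergodic if and only if it is of order $\max_a\theta_a$ along a subsequence.*

(b) *If all $\ell_a$ are finite, then $X^{(n)}|_a$ converges in Skorohod space if and only if $\ell_a>0$.*

(c) *If $d=k$ and all $\ell_a\in(0,\infty)$, then Skorohod convergence also holds for the product topology on $(\mathbb N\cup\{\infty\})^k$.*

When $d=k$ we have $\theta_j/\theta_{j+1}=g_j/M_{j+1}$. Thus $\ell_1=\dots=\ell_k=1$ exactly when $M_{j+1}\sim g_j$ for all $j<k$ and $\theta\sim g_k$. By Remark 4.3, this case of (c) is Theorem 5.2 of [10].

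**Corollary 5.3.** *Suppose that $G_j(t)\sim C_jt^{-\alpha_j}$ and $\log M_j/\log n\to m_j\in(0,\infty)$ for all $j$. Put*
$$\sigma_a=\sum_{c\ge a}\sum_{j\in B_c}\frac{m_j}{\beta_c}-\sum_{j>q_a}m_j .$$
*An ergodic time scale exists if and only if $\max_a\sigma_a$ is attained at a block that is not tied. In particular, there is none if $k\ge2$ and $\alpha_1=\dots=\alpha_k$.*

**Example 5.4.** In Corollary 5.3 take $k=2$, $\alpha_1=\alpha_2=\alpha$ and $M_1=M_2=n$. Then $d=1$ and $\rho_1=1/n+1/w_1$. Section 5.5 shows that under $Q_1$, $\log w_1/\log n$ becomes uniform on $[0,1/\alpha]$. For $\theta=g_1n^{-s}$ we get
$$\Lambda_1=\begin{cases}\delta_\infty,&s>1,\\ (1-\alpha)\delta_1+\alpha\delta_\infty,&s=1,\\ (1-\alpha s)\delta_0+\alpha s\,\delta_\infty,&0\le s<1.\end{cases}$$
At $s=1$ the limit is the $K$-process of [13] on a random subset of the equilibrium states, each retained with probability $1-\alpha$. On longer scales the mean distance from equilibrium is $\alpha s$. It thus decays linearly in the logarithm of time.

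### 5.2. Infinite volume limit for weighted trees

This subsection is deterministic. Let $(r,\mu)$ be as in Section 4. Consider finite weighted trees with masses $\mu_n$ and distances $R_n$, whose leaves carry distinct labels in $\mathbb N^d$. We assume:

**(H1)** $\sum_x|\mu_n(x)-\mu(x)|\to0$.

**(H2)** For each $m$ and all large $n$, the subtree spanned by the root and $[m]^d$ is a subdivision of the tree $\bigcup_{a\le d}[m]^a$. With the resulting identification of vertices, $R_n(v^-,v)\to r(v)$ for each $v\neq\varnothing$.

As before, $\hat v$ is the parent of $v$ in the finite tree. It lies between $v^-$ and $v$. Let $X^{(n)}$ be the leaf process of the walk, and put $I^{(n)}_v(t)=1\{X^{(n)}(t)\succeq v\}$.

**Theorem 5.5.** *Assume (H1) and (H2), and start the walks at an admissible vertex.*

(a) *The process $K(r,\mu)$ exists, and the finite-dimensional laws of $X^{(n)}$ at positive times converge to those of $K(r,\mu)$ in total variation.*

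(b) *Suppose that all $r(v)$ are finite and that $\sum_i1/r(vi)=\infty$ for every non-leaf $v$. Let $\mathcal V$ be a set of vertices $v\ne\varnothing$ such that $r(v)>0$ and $R_n(v^-,\hat v)\to0$. Then $(I^{(n)}_v)_{v\in\mathcal V}$ converges in the Skorohod space over $\{0,1\}^{\mathcal V}$.*

*Proof.* (a) Fix an admissible $v$ and $y\in\mathcal C(v)$. We first show that
$$D^{(n)}_\lambda(v)\to D_\lambda(v),\qquad \psi^{(n)}_\lambda(v,y)\to\psi_\lambda(v,y).\tag{5.4}$$
The map $(R,z)\mapsto(R+1/z)^{-1}$ is continuous on $[0,\infty]\times[0,\infty)$ and $1$-Lipschitz in $z$. Removing the masses outside $[m]^d$ therefore changes each quantity in (3.2) by at most $\lambda$ times the removed mass. Also, $R_n(v,y)$ is bounded and
$$D_\lambda^{(n)}(v)\ge\big(R_n(v,y)+1/(\lambda\mu_n(y))\big)^{-1}.$$
So for large $m$ the removal changes (3.3) by at most a constant times the removed mass. The same holds on $\mathbb T_d$. By (H1), these errors vanish as $n\to\infty$ and then $m\to\infty$.

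After the removal, edges in series can be merged. By (H2), both sides of (5.4) then become the same continuous function of finitely many convergent lengths and masses. This proves (5.4). Since (4.1) holds on all the trees, it follows that $\psi_\lambda^{(n)}(v,y)\to0$ for $y\notin\mathcal C(v)$.

Apply Lemma 3.2(d) with $x\in\mathcal C(v)$. It shows that $t\mapsto P_v(X^{(n)}(t)\in\cdot)$ is locally Lipschitz on $(0,\infty)$ in total variation, uniformly in large $n$. By Arzelà–Ascoli and uniqueness of Laplace transforms, $P_v(X^{(n)}(t)=y)$ converges for all $t>0$ and all $y$. The limit $p_t(v,y)$ is continuous and has transform $\mu(y)\psi_\lambda(v,y)$.

By (4.1), $\sum_yp_t(v,y)=1$ for almost every $t$. The Lipschitz bound passes to the limit, so this holds for every $t$. Scheffé's lemma gives convergence in total variation. Since every leaf is admissible, the Markov property and reversibility pass to the limit, and (a) follows.

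(b) By (3.2) and induction from the leaves, $D^\varnothing_\lambda(v)\to\infty$ as $\lambda\to\infty$ for every $v$. Hence $D_\lambda(v)\to\infty$ too.

Let $v\in\mathcal V$. The triangle inequality for effective resistance gives
$$1/D_\lambda^{(n)}(\hat v)\le R_n(v^-,\hat v)+1/D^{(n)}_\lambda(v^-).$$
For $I_v^{(n)}$ to change, the walk must reach one end of the edge $\{\hat v,v\}$ and then the other. The length of this edge tends to $r(v)$. Lemma 3.2(b) with $\lambda=1/\delta$, together with (5.4), yields
$$\limsup_n\,\sup_zP_z\big(I_v^{(n)}\text{ changes in }[0,\delta]\big)\le\frac{e}{r(v)}\Big(\frac1{D_{1/\delta}(v)}+\frac1{D_{1/\delta}(v^-)}\Big).$$
The right side vanishes as $\delta\to0$.

By Aldous' criterion [1], processes in a compact metric space are tight if their displacements over $[S_n,S_n+\delta_n]$ tend to $0$ in probability for all bounded stopping times $S_n$ and all $\delta_n\to0$. The strong Markov property and the last display verify this. Part (a) identifies the limit. ∎

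### 5.3. Auxiliary results on the environment

Fix a block and renumber its levels $1,\dots,q$. Thus $\beta:=\alpha_q\le\alpha_j$ for all $j\le q$. Drop the index $a$, set $b_{q+1}=1$, and fix $\eta>\beta$.

Consider the tree formed by the levels $j,\dots,q$ below one vertex of level $j-1$. For a leaf $x$ of this tree, let $V_i(x)$ be the product of $w$ along its path over the levels $i,\dots,q$. Call $x$ *good* if $V_i(x)>b_i$ for $j<i\le q$. Define
$$\nu_j(t)=\#\{x\text{ good}:V_j(x)>t\},\qquad\Sigma_j=\Big(\sum_xV_j(x)^\eta\Big)^{1/\eta},$$
where the sum is over all leaves. Let $\nu'_j(t)$ and $\Sigma'_j$ be the same quantities for the leaves descending from one fixed child of the root. For measurable $A$ put
$$H_j(t,A)=M_j\cdots M_q\,\mathbb P\big(V_j>t,\ V_i>b_i\text{ for }j<i\le q,\ (w_j,\dots,w_{q-1})\in A\big).$$
We omit $A$ when it is the whole space. Thus $H_j(t)=\mathbb E\nu_j(t)$, and $H_j(b_j)\le1$ by right continuity.

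In the next lemma $t=t_n$ is an arbitrary sequence. An asymptotic relation that holds whenever $t_n/b\to\infty$ holds uniformly on $[K_nb,\infty)$ for any $K_n\to\infty$. We use this repeatedly.

**Lemma 5.6.** *For each $j\in[q]$ the following hold.*

(a) *If $t/b_{j+1}\to\infty$ and $y>0$, then*
$$\sup_A|H_j(yt,A)-y^{-\beta}H_j(t,A)|=o(H_j(t)),$$
$$M_j\mathbb P(\Sigma'_j>t)\sim M_j\mathbb P(\nu_j'(t)\ge1)\sim H_j(t).$$

(b) *$H_j(b_j)\to1$ and $\log(b_j/b_{j+1})\sim\beta^{-1}\log M_j$.*

(c) *For some $C$, all large $n$, all $t>0$ and all $\varepsilon\in(0,1)$,*
$$\mathbb E[(\Sigma'_j/t)^\eta;\ \Sigma'_j\le\varepsilon t]\le C\varepsilon^{(\eta-\beta)/2}\,\mathbb P(\Sigma'_j>t).$$

(d) *If $t/b_j\to\infty$, then $\mathbb P(\Sigma_j>t)\sim\mathbb P(\nu_j(t)\ge1)\sim H_j(t)$.*

*Proof.* We use downward induction on $j$.

*Proof of (a).* For $j=q$ this is the regular variation of $G_q$. Let $j<q$, and write $b=b_{j+1}$ and $w=w_j$, independent of $\nu_{j+1}$ and $\Sigma_{j+1}$. With $A_w$ the section of $A$ at $w$,
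$$\begin{aligned}H_j(t,A)/M_j&=\mathbb E\,H_{j+1}(b\vee(t/w),A_w),\\ \mathbb P(\nu_j'(t)\ge1)&=\mathbb E\,\mathbb P\big(\nu_{j+1}(b\vee(t/w))\ge1\mid w\big),\\ \mathbb P(\Sigma_j'>t)&=\mathbb E\,\mathbb P(\Sigma_{j+1}>t/w\mid w).\end{aligned}\tag{5.5}$$
All three integrands are at most $1$. For each fixed $m$,
$$\frac{H_j(t)}{M_j}\ge\sum_{i=1}^mH_{j+1}(2^ib)\,\mathbb P\big(2^{-i}t/b<w\le2^{1-i}t/b\big).$$
By induction $H_{j+1}(2^ib)\to2^{-i\beta}$. Hence
$$\liminf_n\frac{H_j(t)}{M_j\,\mathbb P(w>t/b)}\ge(1-2^{-\alpha_j})\sum_{i=1}^m2^{i(\alpha_j-\beta)}.$$
The right side diverges with $m$, also when $\alpha_j=\beta$. By regular variation, $\mathbb P(w>t/(Kb))=o(H_j(t)/M_j)$ for every fixed $K$, and therefore for some $K=K_n\to\infty$.

We may thus restrict the expectations in (5.5), at both $t$ and $yt$, to the event $t/w\ge K_nb$. On this event (a) and (d) for $j+1$ apply uniformly. This gives (a) for $j$.

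*Proof of (b) and (c).* Let $\phi(t)$ be either $H_j(t)/M_j$ or $\mathbb P(\Sigma_j'>t)$. It is nonincreasing and at most $1$. Also $\liminf_n\phi(Kb_{j+1})>0$ for every $K$. This is clear for $j=q$. For $j<q$,
$$\phi(Kb_{j+1})\ge\mathbb P(w_j>K)\,\mathbb P(\nu_{j+1}(b_{j+1})\ge1),$$
and the last probability tends to $1-e^{-1}$ by induction.

Let $0<\delta<\beta$. By (a) there is $K$ such that $2^{\beta-\delta}\le\phi(t)/\phi(2t)\le2^{\beta+\delta}$ for $t\ge Kb_{j+1}$ and large $n$. Iterating, and using the bounds above on $(0,Kb_{j+1}]$, we get for large $n$
$$\begin{aligned}\phi(s)&\le C(t/s)^{\beta+\delta}\phi(t)&&\text{for }0<s\le t,\\ \phi(t)&\le C(s/t)^{\beta-\delta}\phi(s)&&\text{for }b_{j+1}\le s\le t.\end{aligned}\tag{5.6}$$

Since $M_j\to\infty$, we have $H_j(Kb_{j+1})\to\infty$ for each $K$, so $b_j/b_{j+1}\to\infty$. For $y<1$ we have $H_j(b_j)\le1<H_j(yb_j)$, so (a) gives $H_j(b_j)\to1$. The logarithmic estimate follows from (5.6) with $s=b_{j+1}$ and $t=b_j$.

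The left side of (c) is at most $\int_0^\varepsilon\eta y^{\eta-1}\mathbb P(\Sigma'_j>yt)\,dy$. Apply (5.6) with $\delta\le(\eta-\beta)/2$.

*Proof of (d).* Here $H_j(t)\to0$. By (a) and the independence of the $M_j$ subtrees,
$$\mathbb P(\Sigma_j>t)\ge\mathbb P(\nu_j(t)\ge1)\sim H_j(t).$$
For the upper bound fix $\delta,\varepsilon\in(0,1)$. If $\Sigma_j>t$, then one of the following occurs:

- some subtree has $\Sigma'_j>(1-\delta)^{1/\eta}t$;
- two subtrees have $\Sigma_j'>\varepsilon t$;
- the subtrees with $\Sigma_j'\le\varepsilon t$ contribute more than $\delta t^\eta$ to $\Sigma_j^\eta$.

The second event has probability $O(H_j(t)^2)$. By (a), (c) and Markov's inequality,
$$\limsup_n\frac{\mathbb P(\Sigma_j>t)}{H_j(t)}\le(1-\delta)^{-\beta/\eta}+C\delta^{-1}\varepsilon^{(\eta-\beta)/2}.$$
Let $\varepsilon\to0$ and then $\delta\to0$. ∎

Now take $j=1$, and let $\gamma_1^{(n)}\ge\gamma_2^{(n)}\ge\cdots$ be the ranked values of $V_1(x)/b_1$. A *mark* is a measurable function $f_n$ of $(w_1,\dots,w_{q-1})$ with values in a fixed compact metric space. The mark of a leaf is the value of $f_n$ along its path.

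**Lemma 5.7.** *Suppose that the law of $f_n$ under $Q$ converges to $\Lambda$.*

(a) *The ranked values and their marks converge in distribution to the ranked points of a Poisson process with intensity $\beta y^{-\beta-1}dy$, with independent marks of law $\Lambda$.*

(b) *For each $m$, with probability tending to $1$, the first $m$ leaves are good and descend from distinct children of the root.*

(c) *For $\delta>0$ and $0<\zeta<\beta<\eta$,*
$$\lim_{m\to\infty}\limsup_n\mathbb P\Big(\sum_{i>m}(\gamma_i^{(n)})^\eta>\delta\Big)=0,\qquad\limsup_n\mathbb E\Big[\Big(\sum_i(\gamma_i^{(n)})^\eta\Big)^{\zeta/\eta}\Big]<\infty.$$

*Proof.* For a child $c$ of the root, let $S_c$ be the value of $\Sigma_1'/b_1$ in its subtree. Let $Y_c\le S_c$ be the largest value of $V_1/b_1$ on a good leaf of that subtree, or $0$ if there is none.

By Lemma 5.6(a) and (b), the expected numbers of $c$ with $S_c>y$ and with $Y_c>y$ both tend to $y^{-\beta}$. So $\max_cS_c$ is tight, and with probability tending to $1$ no $c$ has $Y_c\le y<S_c$. Applying this on a fine grid of $[\varepsilon,K]$, with $K$ large, gives
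$$\sum_{c:\,S_c>\varepsilon}(S_c^\eta-Y_c^\eta)\to0\quad\text{in probability}.\tag{5.7}$$
Hence, with probability tending to $1$, each leaf with $V_1>\varepsilon b_1$ is good and is the only such leaf in its subtree. It therefore suffices to study the i.i.d. pairs formed by $Y_c$ and the mark of a leaf attaining it.

Lemma 5.6(a) also gives $M_1\mathbb E(\nu_1'(yb_1)-1)^+\to0$. Thus, uniformly in $A$,
$$M_1\mathbb P(Y_c>y,\ \text{mark}\in A)=H_1(yb_1,f_n^{-1}A)+o(1)=y^{-\beta}Q(f_n\in A)+o(1).$$
The point process of a row of an i.i.d. triangular array converges to a Poisson process when its mean measure converges vaguely [19, Proposition 3.21]. This proves (a) and (b).

By Lemma 5.6(c), $\sum_{c:\,S_c\le\varepsilon}S_c^\eta$ has mean at most $C\varepsilon^{(\eta-\beta)/2}$ for large $n$. Together with (5.7) and the tightness of $\#\{c:S_c>\varepsilon\}$, this gives the first part of (c). By Lemma 5.6(d) and (5.6), for each $\zeta'<\beta$ we have $\mathbb P(\Sigma_1>yb_1)\le Cy^{-\zeta'}$ for $y\ge1$ and large $n$. This gives the second part. ∎

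### 5.4. Proof of Theorem 5.1

Apply Lemma 3.1 with $\kappa=1/(g_1\cdots g_d)$, so that $\mu_n=\bar\gamma^{(n)}$ on the leaves. We verify (H1) and (H2).

The labels of generation $a$ depend only on the levels up to $q_a$. So the blocks hanging from the various labels are independent, and Lemma 5.7 applies to each of them. For $v\in\mathbb N^a$, let $\rho(v)$ and $W(v)$ be the values of $\rho_a$ and $W_a$ along the path from $v^-$ to $v$. We use the marks
$$L^{(n)}(v)=\frac{\theta_a}{\theta}\rho(v),\qquad \tilde L^{(n)}(v)=\frac{\theta_a}{\theta}\Big(\rho(v)-\frac1{W(v)}\Big).$$
By (5.1), the family $(\gamma^{(n)},L^{(n)})$ converges in distribution to $(\gamma,L)$.

*Masses.* Let $\Xi(v)=\sum_{x\succeq v}\bar\gamma^{(n)}(x)/\bar\gamma^{(n)}(v)$, the sum being over leaves. For $v\in\mathbb N^{a-1}$ we have $\Xi(v)=\sum_i\gamma^{(n)}(vi)\Xi(vi)$. The variables $\Xi(vi)$ are identically distributed and independent of $(\gamma^{(n)}(vi))_i$.

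Choose $\eta\in(\beta_a,\beta_{a+1})$, where $\beta_{d+1}=1$. Suppose that $\mathbb E\,\Xi(vi)^\eta\le C$ for large $n$, as is trivially true for $a=d$. Since $\eta<1$,
$$\mathbb E\Big[\Big(\sum_{i>m}\gamma^{(n)}(vi)\Xi(vi)\Big)^\eta\ \Big|\ (\gamma^{(n)}(vi))_i\Big]\le C\sum_{i>m}\gamma^{(n)}(vi)^\eta.\tag{5.8}$$
Take $m=0$. Jensen's inequality and Lemma 5.7(c) show that $\mathbb E\,\Xi(v)^\zeta$ is bounded for $\zeta<\beta_a$. So (5.8) holds for all $a$, by downward induction.

By Lemma 5.7(c), the right side of (5.8) vanishes in probability as $n\to\infty$ and then $m\to\infty$. Truncating the generations one after another gives the case $a=d$ of
$$\lim_{m\to\infty}\limsup_n\mathbb P\Big(\sum_{v\in\mathbb N^a\setminus[m]^a}\bar\gamma^{(n)}(v)>\delta\Big)=0,\qquad\delta>0.$$
The same argument on the tree cut at generation $a$ gives the other cases. Hence $\bar\gamma$ is summable, and $\bar\gamma^{(n)}\to\bar\gamma$ in distribution in $\ell^1(\mathbb T_d)$.

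By Skorohod's representation theorem [17, Corollary 6.12], we may couple the environments so that all these convergences hold almost surely. We include the indicators of the events in Lemma 5.7(b), and the marks $\tilde L^{(n)}$ whenever they converge jointly with $L^{(n)}$. Then (H1) and the first part of (H2) hold almost surely.

*Lengths.* Let $v\in\mathbb N^a$. By (2.2) and (2.3), the sum of $\bar r$ over the edges from $v^-$ to $v$ is $L^{(n)}(v)/\bar\gamma^{(n)}(v^-)$. By (3.1), on an edge of level $j<q_a$ the difference $\bar r-r$ equals $1/M_{j+1}$ times the value of $\bar r$ on the next edge. On the last edge it is at most $\bar r(v)/w(v)$, and $w(v)\to\infty$ by Lemma 5.7. Therefore
$$R_n(v^-,v)=(1+o(1))\frac{L^{(n)}(v)}{\bar\gamma^{(n)}(v^-)},\qquad R_n(v^-,\hat v)=\frac{\tilde L^{(n)}(v)+o(L^{(n)}(v))}{\bar\gamma^{(n)}(v^-)}.\tag{5.9}$$
This completes the verification of (H2).

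*Part (a).* If no $\Lambda_a$ is $\delta_\infty$, then almost surely every non-leaf vertex has infinitely many children at finite distance. So the root is admissible. Leaves are always admissible. Apply Theorem 5.5(a).

*Part (b).* Let $a$ be the largest index with $\Lambda_a=\delta_\infty$, and put $v=y|_{a-1}$ and $u=y|_a$. To reach $y$, the walk must visit $v$ and then $u$.

In the limit each $vi$ has a descendant leaf at finite distance, while $R_n(v,vi)\to\infty$. So for fixed $m$, (3.2) gives
$$D_1^{(n)}(v)\ge(1+o(1))\sum_{i\le m}\frac1{R_n(v,vi)}.$$
By Lemma 3.2(b) and (5.9), for $m\ge y_a$,
$$P_\varnothing(T_y\le t)\le\frac{(1+o(1))\,e^t}{\#\{i\le m:\rho(vi)\le\rho(u)\}}.\tag{5.10}$$

Given $\delta\in(0,1)$, choose $s_n$ with $Q_a(\rho_a<s_n)\le\delta\le Q_a(\rho_a\le s_n)$. Apply Lemma 5.7(a) to the mark $\operatorname{sign}(\rho_a-s_n)$, along any subsequence on which its law converges. In the limit, $\rho(u)\ge s_n$ with probability at least $1-\delta$. Also, the number of $i\le m$ with $\rho(vi)\le s_n$ dominates a binomial variable with parameters $m$ and $\delta$. Letting $m\to\infty$ and then $\delta\to0$ in (5.10) proves (b).

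*Part (c).* Let $\pi$ be $\bar\gamma$ normalized on $\mathbb N^d$. Then $\pi^{(n)}\to\pi$ in total variation. In case (b) the distance therefore tends to $1$. In case (a), Lemma 4.2(a) shows that the double limit is $1-\mathbb E\,\pi(\mathcal C(\varnothing))$. Given $\gamma$, each leaf belongs to $\mathcal C(\varnothing)$ with probability $\prod_a\Lambda_a([0,\infty))$.

*Part (d).* The variables $L(vi)$ are finite and i.i.d., so $\sum_i1/r(vi)=\infty$. Under (5.2), each $v\in\mathbb N^a$ has $r(v)>0$ and $\tilde L^{(n)}(v)\to0$. By (5.9), Theorem 5.5(b) applies with $\mathcal V=\bigcup_{a\in J}\mathbb N^a$. The indicators of points embed the one-point compactification of $\mathbb N^a$ as a closed subset of $\{0,1\}^{\mathbb N^a}$. This proves sufficiency.

Suppose that (5.2) fails for some $a\in J$, and fix $v\in\mathbb N^a$. By (5.9), along a subsequence and with positive probability over the environment, either $r(v)=0$ or $\lim_nR_n(v^-,\hat v)>0$. We work on this event.

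By Lemma 3.2(c), the walk visits a fixed leaf descending from $v$, and then $\hat v$, in a time with bounded mean. The next leaf that it visits descends from $v$ with probability at most $1/M_{q_a}$. However, with probability bounded away from $0$, it goes from $\hat v$ to $v$ in time $o(1)$:

- If $r(v)=0$, this follows from Lemma 3.2(c).
- Otherwise it hits $v$ before $v^-$ with probability $R_n(v^-,\hat v)/R_n(v^-,v)$. Meanwhile it visits only leaves that branch off strictly between $v^-$ and $v$. Their total mass vanishes by (H1) and (H2), so Lemma 3.2(c) applies again.

From $v$ the walk passes at once to a leaf descending from $v$, with probability at least $1-1/w(v)\to1$. Thus, with probability bounded away from $0$, $I_v^{(n)}$ has two jumps at distance $o(1)$ within a bounded time interval. This rules out tightness. By Fatou's lemma it also rules out tightness of the laws averaged over the environment.

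*The converse.* Take any subsequence along which (5.1) holds. By (b), no $\Lambda_a$ is $\delta_\infty$. By (a), the assumed limit is $(\gamma,X)$. It remains to see that the law of $(\gamma,X)$ determines the $\Lambda_a$.

By Lemma 4.2(a) and the ergodic theorem, the values of $X$ at rational times almost surely determine $\mathcal C=\mathcal C(\varnothing)$ and the transition probabilities on $\mathcal C$. Together with $\gamma$, these determine $R$ on $\mathcal C^2$, by Lemma 4.2(b).

Each non-leaf vertex $v$ at finite distance from the root is the branch point of three leaves of $\mathcal C$. Hence $r(vi)$ is determined for every $i$; it is infinite exactly when $vi$ has no descendant in $\mathcal C$. For such a $v$ in generation $a-1$, the law $\Lambda_a$ is the limiting empirical law of $L(vi)=\bar\gamma(v)r(vi)$, $i\ge1$. So all subsequential limits in (5.1) agree. ∎

### 5.5. Proofs of the corollaries

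We again renumber the levels of a block as $1,\dots,q$. Under $Q$, the density of $(w_1,\dots,w_{q-1})$ with respect to its law under $\mathbb P$ is
$$\frac{N}{H_1(b_1)}\,\bar G\Big(\max_{i\le q}\frac{b_i}{w_i\cdots w_{q-1}}\Big),\tag{5.11}$$
where $\bar G\sim G_q$ is the tail of $w_q$.

*Proof of Corollary 5.2.* As the block is not tied, $\mathbb EW^{\beta+\delta}<\infty$ for some $\delta>0$. We have $b_1/b_i\to\infty$ for $i>1$, so the last factor in (5.11), divided by $\bar G(b_1)$, converges pointwise to $W^\beta$. By Potter's bound this ratio is at most $\bar G(b_1/W)/\bar G(b_1)\le CW^{\beta+\delta}$.

Dominated convergence gives $N\bar G(b_1)\,\mathbb EW^\beta\to1$, which is the formula for $g_a$. It also shows that (5.11) converges in $L^1$ to $W^\beta/\mathbb EW^\beta$. So $w_1,\dots,w_{q-1}$ are tight under $Q$. Hence $\rho W\to1$ in probability, and $\rho$ converges in law to $1/\tilde W$. This identifies $\Lambda_a$. Parts (a) and (b) follow from (5.3) and Theorem 5.1(d).

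For (c), fix $a\ge2$ and $i$. Let $A_m$ be the set of leaves $z$ with $z_a=i$ and $z|_{a-1}\notin[m]^{a-1}$. Shorting the levels $0,\dots,a-1$ and using Lemma 3.1,
$$\frac1{R_n(\varnothing,A_m)}\le\sum_{u\notin[m]^{a-1}}\frac1{\bar r(ui)}=\frac\theta{\theta_a}\sum_{u\notin[m]^{a-1}}\bar\gamma^{(n)}(u),$$
where $u$ ranges over the labels of generation $a-1$. By Lemma 3.2(b) and (5.4), the probability of hitting $A_m$ by a fixed time vanishes as $n\to\infty$ and then $m\to\infty$.

Until $A_m$ is hit, $1\{X^{(n)}_a=i\}=\sum_{u\in[m]^{a-1}}I^{(n)}_{ui}$. Since the $I_v^{(n)}$ are jointly tight, so are the indicators $1\{X_a^{(n)}=i\}$. They generate the product topology, and (c) follows. ∎

*Proof of Corollary 5.3.* Lemma 5.6(b) gives $\log\theta_a/\log n\to\sigma_a$. The proof of Corollary 5.2 applies to each block that is not tied.

Consider a tied block, and put $e_j=\log w_j/\log n$ for $j<q$. The argument of $\bar G$ in (5.11) is at least $b_q\to\infty$. So, up to a constant and a uniform factor $1+o(1)$, the density equals
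$$W^\beta\min_{i\le q}\Big(\frac{b_1}{b_i\,w_1\cdots w_{i-1}}\Big)^\beta.\tag{5.12}$$
The term $i=1$ of the minimum is $1$. By Lemma 5.6(b), the minimum converges to the indicator of
$$\Pi=\{e\ge0:\ e_1+\dots+e_i\le(m_1+\dots+m_i)/\beta\ \text{ for all }i<q\}.$$
The convergence is locally uniform away from the hyperplanes where one of these $q-1$ constraints is an equality. The event $W>n^K$ contributes at most $(b_1/b_q)^\beta n^{-K\beta/2}\,\mathbb EW^{\beta/2}$ to the mean of (5.12). This vanishes for large $K$.

If $\alpha_j=\beta$, then $\mathbb E[w_j^\beta;\,e_j\le s]\sim C_j\beta s\log n$ for each $s>0$. If $\alpha_j>\beta$, this expectation tends to $\mathbb Ew_j^\beta<\infty$. So under $Q$, the vector $e$ converges to the uniform law on $\Pi\cap\{e_j=0\text{ whenever }\alpha_j>\beta\}$. By (2.3), $-\log\rho/\log n$ converges in law to
$$\Delta=\min_{j\le q}\Big(\sum_{i<j}e_i+\sum_{j<i\le q}m_i\Big).$$
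Since the block is tied, $\Delta>0$ almost surely. Also, $0$ belongs to the support of $\Delta$.

Let $\sigma=\max_a\sigma_a$. Suppose that $\sigma$ is attained at a block that is not tied, and take for $\theta$ the largest $\theta_a$ among the blocks that are not tied. Every tied block then has $\Lambda_a=\delta_0$, because $\Delta>0$. Along a subsequence the other blocks have $\ell_a\le1$, with equality for one of them. So (5.3) holds.

Suppose instead that $\sigma$ is attained only at tied blocks, and that $\Lambda_a(\{\infty\})=0$ for all $a$ along a subsequence. Since $0$ is in the support of $\Delta$, we must have $\liminf\log\theta/\log n\ge\sigma$ along it. Then $\Lambda_a=\delta_0$ for every tied block because $\Delta>0$, and for every other block because $\sigma_a<\sigma$. So (5.3) fails. ∎
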